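\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[left=2.5cm,top=2.5cm,bottom=2.5cm,right=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\dint}{\textup{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\newcommand{\toas}{\overset{{\rm a.s.}}{\underset{n\to\infty}\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Random projections via convexity]{Random projections of the cube and of product measures: a short proof via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

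\keywords{Convex functions, cube, large deviations, law of large numbers, random projections, Stiefel manifold}
\subjclass[2020]{Primary: 60F10. Secondary: 52A22, 52A23, 60B20}

\begin{abstract}
Kabluchko, Prochno, and Th\"ale proved that random $d$-dimensional projections of an $n$-fold product measure almost surely satisfy a large deviations principle as $n\to\infty$, and that rescaled random projections of the cube $[-1,1]^n$ converge to a Euclidean ball. A short proof of both theorems is given under the original hypotheses. The logarithmic moment generating function of the projected measure and the support function of the projected cube are both averages of independent convex functions, evaluated at a slightly displaced point. Convexity makes the displacement harmless. Hence the strong law of large numbers for real random variables identifies the limits, and the G\"artner--Ellis theorem applies to the orthogonal projection itself. Both theorems are also shown to hold for every coupling of the projections across dimensions.
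\end{abstract}

\maketitle

\section{Introduction \& Main Results}

\subsection{General introduction}

On the scale of the central limit theorem, typical low-dimensional projections of high-dimensional product measures all look Gaussian. Their large deviations, in contrast, depend on the measure being projected. This point of view goes back to Gantert, Kim, and Ramanan \cite{GKR16,GKR17}. In \cite{GKR16} they proved a large deviations principle (LDP) for one-dimensional projections of product measures along almost every sequence of directions. They first treat Gaussian weights and then pass to the sphere by exponential equivalence.

Projections of any fixed dimension $d$ were treated by Kabluchko, Prochno, and Th\"ale \cite{KPT}. Their proof also has two stages. An LDP for Gaussian matrices is derived from the strong law of large numbers in a Banach space and the G\"artner--Ellis theorem. It is then transferred to orthogonal projections by separate arguments for compact sets, for open sets, and for exponential tightness. The limit shape of the projected cube is obtained there from another tool, the law of large numbers for random compact sets \cite{AV}.

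Kim and Ramanan \cite{KR} take a different route, which also covers certain non-product measures but assumes polynomial growth of the logarithmic moment generating function. They deduce the LDP from Wasserstein convergence of the empirical measure of the rows of the random frame, and they obtain this convergence from an LDP for the empirical measures. Lopatto, Ramanan, and Xie \cite{LRX} let the dimension of the projection grow, under a sub-Gaussian assumption and with the help of Weingarten calculus. Limit shapes of projected $\ell_p$-balls are studied through support functions by Prochno, Th\"ale, and Tuchel \cite{PTT}.

The purpose of this note is to show that, for fixed $d$, neither the transfer of an LDP nor a limit theorem in an infinite-dimensional space is needed. Both theorems of \cite{KPT} follow from one elementary fact: if convex functions $F_n$ converge to a convex function $F$ at all rational points, then $F_n(t_n)\to F(t)$ whenever $t_n\to t$. This fact is classical \cite[Theorem 10.8]{Rock}, and its use for random convex functions is familiar in statistics as the convexity lemma \cite{AG,HP}. The Gaussian representation of the projection is taken from \cite{KPT}, and the use of the G\"artner--Ellis theorem follows \cite{GKR16,KPT}. What we add is the observation that the convexity lemma performs the whole passage from Gaussian to orthogonal projections.

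\subsection{Main results}

Fix $d\in\N$ and let $X_1,X_2,\ldots$ be independent standard Gaussian vectors in $\R^d$. For $n\geq d$, let $G_n$ be the $d\times n$ matrix with columns $X_1,\ldots,X_n$. It has rank $d$ almost surely, and we put
\begin{equation}\label{eq:I}
I_n:=G_n^*(G_nG_n^*)^{-1/2}:\R^d\to\R^n.
\end{equation}
Then $I_n^*I_n=\id$, so $I_n$ belongs to the Stiefel manifold $\mathbb V_{n,d}$ of orthonormal $d$-frames in $\R^n$. For an orthogonal $n\times n$ matrix $U$, replacing $G_n$ by $G_nU^*$ preserves its law and turns $I_n$ into $UI_n$. Thus $I_n$ is uniformly distributed on $\mathbb V_{n,d}$, and we call $I_n^*:\R^n\to\R^d$ a uniform random projection.

The following three statements are the main results of \cite{KPT}. In the first, $\dint_H$ is the Hausdorff distance and $\B_2^d$ is the Euclidean unit ball.

\begin{thm}\label{thm:SLLN}
For every $d\in\N$,
\[
\dint_H\Big(n^{-1/2}I_n^*([-1,1]^n),\ \sqrt{2/\pi}\;\B_2^d\Big)\toas 0.
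\]
\end{thm}

\begin{cor}\label{cor:vol}
For $k\in\{1,\ldots,d\}$, the $k$-th intrinsic volume satisfies
\[
n^{-k/2}\,V_k\big(I_n^*([-1,1]^n)\big)\toas (2/\pi)^{k/2}\,V_k(\B_2^d).
\]
\end{cor}

Next, let $\nu$ be a probability measure on $\R$ whose moment generating function $M_\nu(x)=\int_\R e^{xu}\,\nu(\dint u)$ is finite on $\R$ and satisfies
\begin{equation}\label{eq:cond}
\int_\R|\log M_\nu(x)|\,e^{-\eps x^2}\,\dint x<\infty\qquad\text{for all }\eps>0.
\end{equation}
Let $\mu_n$ be the image of $\nu^{\otimes n}$ under the map $n^{-1/2}I_n^*$. This is a random probability measure on $\R^d$.

\begin{thm}\label{thm:LDP}
Assume \eqref{eq:cond}. With probability one, $(\mu_n)_{n\geq d}$ satisfies an LDP with speed $n$ and good rate function $\Lambda^*$, the Legendre--Fenchel transform of
\[
\Lambda(t):=\E\big[\log M_\nu(\|t\|_2\,g)\big],\qquad t\in\R^d,
\]
where $g$ is a standard Gaussian random variable.
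\end{thm}

Section~\ref{sec:cases} lists some examples and Section~\ref{sec:prelim} contains the two tools we use. Theorem~\ref{thm:LDP} is proved in Section~\ref{sec:LDP} and Theorem~\ref{thm:SLLN} in Section~\ref{sec:SLLN}. Section~\ref{sec:coupling} is a complement, not needed for these proofs, which shows that the particular joint law of the matrices \eqref{eq:I} is irrelevant.

\section{Some special cases}\label{sec:cases}

If $\nu$ is supported in $[-a,a]$, then $|\log M_\nu(x)|\leq a|x|$ and \eqref{eq:cond} holds. This covers the uniform distributions on $\{-1,1\}^n$ and on $[-1,1]^n$, for which $M_\nu(x)$ equals $\cosh x$ and $(\sinh x)/x$, respectively. Their rate functions are discussed in \cite{KPT}.

Condition \eqref{eq:cond} also admits much heavier tails. For the Poisson distribution with mean one, $\log M_\nu(x)=e^x-1$ and $\Lambda(t)=e^{\|t\|_2^2/2}-1$; compare \cite[Section 2.2.2]{Ver}. This measure satisfies neither the growth assumption of \cite{KR} nor the sub-Gaussian assumption of \cite{LRX}.

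\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We write $\langle\,\cdot\,,\,\cdot\,\rangle$ and $\|\cdot\|_2$ for the Euclidean scalar product and norm, $x_j$ for the $j$-th coordinate of a vector $x$, and $A^\circ$ and $\overline A$ for the interior and the closure of a set $A$. The letter $g$ always denotes a standard Gaussian random variable.

\subsection{Sequences of convex functions}

The next lemma is a form of \cite[Theorem 10.8]{Rock}. Its proof uses only that a finite convex function on $\R^d$ is continuous.

\begin{lemma}\label{lem:convex}
Let $F_n,F:\R^d\to\R$ be convex, and suppose that $F_n(q)\to F(q)$ for all $q\in\Q^d$. Then $F_n(t_n)\to F(t)$ whenever $t_n\to t$ in $\R^d$.
\end{lemma}

\begin{proof}
Let $C$ be a cube with rational vertices and with $t$ in its interior. For large $n$ we have $t_n\in C$, so $F_n(t_n)$ is at most the largest value of $F_n$ at a vertex of $C$. Hence $\limsup F_n(t_n)\leq\max_CF$. Shrinking $C$ to $t$ gives
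\[
\limsup_{n\to\infty}F_n(t_n)\leq F(t).
\]
For $q\in\Q^d$, convexity gives $F_n(t_n)\geq 2F_n(q)-F_n(2q-t_n)$. Applying the upper bound to the sequence $2q-t_n$, we get $\liminf F_n(t_n)\geq 2F(q)-F(2q-t)$. Now let $q\to t$.
\end{proof}

Recall that, for a continuous $F$, the property that $F_n(t_n)\to F(t)$ whenever $t_n\to t$ is equivalent to uniform convergence on compact sets.

\subsection{Large deviations}

\begin{df}
A sequence $(\mu_n)$ of probability measures on $\R^d$ satisfies an LDP with speed $n$ and good rate function $\mathbb I:\R^d\to[0,\infty]$ if the sublevel sets of $\mathbb I$ are compact and, for every Borel set $A$,
\[
-\inf_{A^\circ}\mathbb I\leq\liminf_{n\to\infty}\frac1n\log\mu_n(A)\leq\limsup_{n\to\infty}\frac1n\log\mu_n(A)\leq-\inf_{\overline A}\mathbb I.
\]
\end{df}

We use the following textbook result, see \cite[Theorem 2.3.6 and Lemma 2.3.9]{DZ}.

\begin{proposition}[G\"artner--Ellis theorem]\label{prop:GE}
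Let $(\mu_n)$ be probability measures on $\R^d$ and let $\Lambda:\R^d\to\R$ be differentiable. If
\[
\frac1n\log\int_{\R^d}e^{n\langle t,y\rangle}\,\mu_n(\dint y)\longrightarrow\Lambda(t)\qquad\text{for all }t\in\R^d,
\]
then $(\mu_n)$ satisfies an LDP with speed $n$ and good rate function $\Lambda^*(y)=\sup_{t}\,[\langle t,y\rangle-\Lambda(t)]$.
\end{proposition}

\section{Large Deviations: Proof of Theorem \ref{thm:LDP}}\label{sec:LDP}

Both theorems are consequences of the following law of large numbers.

\begin{proposition}\label{prop:key}
Let $f:\R\to\R$ be convex with $\E|f(sg)|<\infty$ for all $s\in\R$. Then, almost surely,
\[
\Phi_n(t):=\frac1n\sum_{j=1}^nf\big(\sqrt n\,(I_nt)_j\big)\longrightarrow F(t):=\E f(\|t\|_2\,g)
\]
uniformly for $t$ in compact subsets of $\R^d$.
\end{proposition}

\begin{proof}
Put
\[
F_n(t):=\frac1n\sum_{j=1}^nf(\langle X_j,t\rangle)\qquad\text{and}\qquad A_n:=\Big(\frac1n\sum_{j=1}^nX_jX_j^*\Big)^{-1/2}.
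\]
By \eqref{eq:I} we have $\sqrt n\,I_n=G_n^*A_n$, and therefore
\[
\Phi_n(t)=F_n(A_nt).
\]
The functions $F_n$ and $F(t)=\E f(\langle X_1,t\rangle)$ are finite and convex. The strong law of large numbers, applied to countably many real sequences, shows that almost surely
\begin{equation}\label{eq:event}
F_n(q)\to F(q)\quad\text{for all }q\in\Q^d\qquad\text{and}\qquad\frac1n\sum_{j=1}^nX_jX_j^*\to\id.
\end{equation}
On this event $A_n\to\id$. So if $t_n\to t$, then $A_nt_n\to t$, and Lemma~\ref{lem:convex} gives $\Phi_n(t_n)=F_n(A_nt_n)\to F(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
The function $f:=\log M_\nu$ is convex and differentiable, being a logarithmic moment generating function that is finite everywhere. Condition \eqref{eq:cond} with $\eps=1/(2s^2)$ says that $\E|f(sg)|<\infty$ for $s\neq0$. Since $\nu^{\otimes n}$ is a product measure, Proposition~\ref{prop:key} shows that almost surely, for all $t\in\R^d$ at once,
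\[
\frac1n\log\int_{\R^d}e^{n\langle t,y\rangle}\,\mu_n(\dint y)
=\frac1n\log\int_{\R^n}e^{\langle\sqrt n\,I_nt,\,x\rangle}\,\nu^{\otimes n}(\dint x)
=\Phi_n(t)\longrightarrow\Lambda(t).
\]

By Proposition~\ref{prop:GE}, it only remains to see that $\Lambda$ is differentiable. Write $\Lambda(t)=\Psi(\|t\|_2)$ with $\Psi(s):=\E f(sg)$, $s\in\R$. By convexity, for $0<|h|\leq1$,
\[
f(sg)-f((s-1)g)\leq\frac{f((s+h)g)-f(sg)}{h}\leq f((s+1)g)-f(sg).
\]
Both bounds are integrable, so $\Psi$ is differentiable on $\R$ by dominated convergence. As $\Psi$ is even, $\Psi'(0)=0$. Hence $\Lambda$ is differentiable on $\R^d$, including at the origin.
\end{proof}

\section{Law of Large Numbers: Proof of Theorem \ref{thm:SLLN}}\label{sec:SLLN}

Take $f(x)=|x|$ in Proposition~\ref{prop:key}. The support function of $K_n:=n^{-1/2}I_n^*([-1,1]^n)$ is
\[
\max_{x\in[-1,1]^n}n^{-1/2}\langle I_nt,x\rangle=n^{-1/2}\sum_{j=1}^n|(I_nt)_j|=\Phi_n(t),
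\]
and $F(t)=\sqrt{2/\pi}\,\|t\|_2$ is the support function of $\sqrt{2/\pi}\,\B_2^d$. The Hausdorff distance between two non-empty compact convex sets is the uniform distance between their support functions on the unit sphere \cite[Section 1.8]{Sch}. Thus
\[
\dint_H\big(K_n,\sqrt{2/\pi}\,\B_2^d\big)=\max_{\|t\|_2=1}|\Phi_n(t)-F(t)|\toas0,
\]
which is Theorem~\ref{thm:SLLN}. Corollary~\ref{cor:vol} follows because $V_k$ is $k$-homogeneous and continuous with respect to $\dint_H$. \hfill$\Box$

\section{The case of arbitrary couplings}\label{sec:coupling}

The matrices \eqref{eq:I} are all built from one Gaussian sequence, whereas \cite{GKR16,KR} prescribe only the law of each projection. The results above remain true in that setting, with no additional assumption on $\nu$.

\begin{proposition}
Let $J_n$, $n\geq d$, be random matrices on a common probability space, with $J_n$ uniformly distributed on $\mathbb V_{n,d}$. Then Proposition~\ref{prop:key}, Theorems~\ref{thm:SLLN} and~\ref{thm:LDP}, and Corollary~\ref{cor:vol} hold with $J_n$ in place of $I_n$.
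\end{proposition}

\begin{proof}
It suffices to treat Proposition~\ref{prop:key}, since nothing else about $I_n$ was used afterwards. Let $f$ be as there. For every $\eps>0$, convexity gives
\[
f(x)\leq\frac12\int_{x-1}^{x+1}f(y)\,\dint y\leq\frac12\,e^{\eps(|x|+1)^2}\int_\R|f(y)|\,e^{-\eps y^2}\,\dint y,
\]
and the last integral is finite. Moreover, $f$ is bounded below by an affine function. Hence $f(x)=O(e^{\eps x^2})$ for every $\eps>0$, and so $\E f(sg)^2<\infty$ for all $s$.

The Hsu--Robbins theorem \cite{HR} states that independent and identically distributed real random variables $Y_j$ with finite variance satisfy
\[
\sum_{n\geq1}\Pro\Big(\Big|\frac1n\sum_{j=1}^nY_j-\E Y_1\Big|>\delta\Big)<\infty\qquad\text{for all }\delta>0.
\]
Now draw the Gaussian matrices $G_n$ independently for different $n$, and define $I_n$, $F_n$, $A_n$ from the columns of $G_n$. By Hsu--Robbins and the first Borel--Cantelli lemma, \eqref{eq:event} still holds almost surely. Therefore so does the conclusion of Proposition~\ref{prop:key}. For fixed $R\in\N$, the events
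\[
E_n:=\Big\{\max_{\|t\|_2\leq R}|\Phi_n(t)-F(t)|>1/R\Big\}
\]
are now independent, and almost surely only finitely many of them occur. The second Borel--Cantelli lemma yields $\sum_n\Pro(E_n)<\infty$. But $\Pro(E_n)$ depends only on the law of $I_n$, which is also the law of $J_n$. The first Borel--Cantelli lemma, applied for each $R\in\N$ to the corresponding events for $J_n$, completes the proof.
\end{proof}

\end{document}
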